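\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}{}}
\newcommand{\del}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ket}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
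\DeclareMathOperator{\End}{End}

\title{A Calabi--Yau theorem for the irreducible quantum flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Calabi--Yau theorem for the Heckenberger--Kolb calculi of the irreducible quantum flag manifolds, in every dimension and for every $0<q<1$: each faithful normal state is a volume form of exactly one integrable K\"ahler metric of unit mass. Volume forms are defined by a variational condition which, on an ordinary K\"ahler manifold, is equivalent to the complex Monge--Amp\`ere equation. The metric depends continuously on the state, and for positive polynomial densities it converges to Yau's metric as $q\to1$. The main tool is a quantum Skoda--El Mir theorem for closed positive currents.
\end{abstract}

\maketitle

\section{Introduction}

Calabi's conjecture, proved by Yau, states that every smooth positive probability measure on a compact K\"ahler manifold is the normalized volume form of exactly one K\"ahler metric in a given class (\cite{Cal,Yau}). It is the main source of K\"ahler metrics beyond those which can be found by symmetry. Allowing singular metrics, Guedj and Zeriahi (\cite{GZ}) and Dinew (\cite{Din}) extended existence and uniqueness to all measures which do not charge pluripolar sets.

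In noncommutative geometry, K\"ahler geometry has been developed furthest for the irreducible quantum flag manifolds $\cO_q(G/L_S)$ and their Heckenberger--Kolb calculi (\cite{HK1,HK2}). K\"ahler structures were introduced in \cite{OB2} and constructed for these calculi in \cite{Mat1}. Extending \cite{Mat2}, Bhowmick, Ghosh, Krutov and \'O~Buachalla (\cite{BGKO}) showed that the covariant metrics in the sense of Beggs and Majid (\cite{BM}) form a two parameter family, and that each real one has a unique covariant Levi-Civita connection. The Einstein condition is studied in \cite{Mat3}. All of these works concern homogeneous metrics. We have not found in the literature an existence theorem for metrics with prescribed volume form on these spaces. The goal of this article is to prove one.

The first difficulty is to say what a volume form is. An inhomogeneous K\"ahler form $\omega$ is a positive matrix with noncommuting entries. There is no reason for $\omega^n$ to be positive, since already $ab+ba$ need not be positive for positive operators $a$ and $b$. We start instead from another description of the classical volume form. A probability measure $\mu$ is the normalized volume form of $\omega$ if and only if
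\begin{equation}\label{eq:intro}
\int \tr_\omega(\omega')\,d\mu\le 1\qquad\text{for all K\"ahler forms $\omega'$ in the class of $\omega$},
\end{equation}
where $\tr_\omega$ is the normalized trace. Now $\tr_\omega$ is the derivative at $\omega$ of $\frac1n\log\det$, which is the normalized trace of the logarithm, and this makes sense for matrices of operators. We take \eqref{eq:intro} as the definition (Definition~\ref{def:volume}).

Our main result is Theorem~\ref{thm:CY}. On every irreducible quantum flag manifold and for every $0<q<1$, each faithful normal state is a volume form of exactly one K\"ahler metric, and this metric depends continuously on the state. Here a K\"ahler metric is a closed positive $(1,1)$-current of mass one which is integrable and nondegenerate. The normal states are those which do not charge the quantum Schubert divisor, so the statement is parallel to that of \cite{GZ,Din}.

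Our strategy is to maximize a regularized log determinant over all closed positive currents and then to remove the regularization. On an ordinary manifold such an argument does not exclude a singular part. For $q<1$, however, the open Schubert cell is described by an algebra of compact operators, and so any singular part lies on the Schubert divisor. We prove an analogue of the Skoda--El Mir theorem (Theorem~\ref{thm:SEM}), which shows that the singular part is itself closed. It can therefore be traded for a multiple of the Fubini--Study form, and this increases the determinant.

Two further results tie the solution to the classical equation. If $\mu$ is invariant under a certain circle in the maximal torus, the solution satisfies the differential equation $\int\Delta\psi\,d\mu=0$ for all $\psi$, where $\Delta$ is its Laplacian (Theorem~\ref{thm:div}). For positive polynomial densities, with no invariance assumption, the solution converges to Yau's metric as $q\to1$. Moreover, if the prescribed volume form is the wedge power $\omega^n$ of a polynomial K\"ahler form, then the distance in norm from the solution to $\omega$ tends to zero (Corollary~\ref{cor:Yau}).

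Let us also say what is not proved. We do not show that the solution is bounded when the density is. For non-invariant states we obtain the variational condition \eqref{eq:intro}, but not the differential equation. We do not claim that a metric has only one volume form, and we do not solve the equation $\omega^n=\mu$ literally for fixed $q$.

Several ideas are borrowed from the commutative theory. The description of the volume form by the Laplacian goes back to Gauduchon (\cite{Gau}), and convex duality for the Monge--Amp\`ere equation appears in \cite{LX}. The variational method of \cite{BBGZ} uses a different functional, built from wedge powers. Section~\ref{sec:currents} adapts the inequality of \cite{CLN} and the cut-off arguments of \cite{Sko,EM,Sib,DS}. The passage to the limit in Section~\ref{sec:CY} uses Minty's monotonicity method (\cite{Min}).

\subsection*{Summary of the Paper}

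In Section~\ref{sec:prelim}, we recall the Heckenberger--Kolb calculi and the operator algebra of the open Schubert cell.

In Section~\ref{sec:metrics}, we define positive forms, currents, K\"ahler metrics and volume forms.

In Section~\ref{sec:currents}, we prove a Chern--Levine--Nirenberg inequality and two extension theorems across the Schubert divisor.

In Section~\ref{sec:CY}, we prove the Calabi--Yau theorem and derive the differential equation for invariant states.

In Section~\ref{sec:limit}, we study the limit $q\to1$. Two lemmas needed there are proved in an appendix.

\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$. Except in Section~\ref{sec:limit} and the appendix, $0<q<1$ is fixed. The trace norm and the Hilbert--Schmidt norm are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

\subsection{Irreducible quantum flag manifolds}

Let $G$ be a compact simply connected simple Lie group. Fix a simple root $\alpha_s$ with coefficient $1$ in the highest root. Let $\varpi$ be the corresponding fundamental weight and $S$ the set of the other simple roots. We write $\Xi$ for the set of positive roots involving $\alpha_s$. Then $n=|\Xi|$ is the complex dimension of $G/L_S$. Put
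\[
A=\cO_q(G),\qquad B=\cO_q(G/L_S)=A^{\mathrm{co}(\cO_q(L_S))},\qquad B^+=B\cap\ker\epsilon .
\]
If $\zeta,\xi$ are weight vectors of a finite-dimensional unitary $U_q(\mathfrak g)$-module of type~1, we call the weights of $\zeta$ and $\xi$ the \emph{left} and \emph{right weight} of the matrix coefficient $C_{\zeta,\xi}=(\,\cdot\,\xi,\zeta)$.

Let $\cB$ be the closure of $B$ in the C$^*$-algebra $C(G_q)$. The Haar state $h$ is faithful on $C(G_q)$. There is an automorphism $\vartheta$ of $A$, multiplying each element of a given left weight by a positive scalar, such that $h(ab)=h(\vartheta^2(b)a)$ for $a,b\in B$. For these facts we refer to \cite{NT2}.

\subsection{The Heckenberger--Kolb calculi}

Let $\Om^\bullet$ be the Heckenberger--Kolb calculus of $B$. The following facts come from \cite{HK1,HK2,Mat1}; see also \cite[Section~6]{BGKO}.

\begin{prop}\label{prop:HK}
The calculus $\Om^\bullet$ is a left $A$-covariant differential $*$-calculus with a covariant complex structure, and $B^+\Om^\bullet=\Om^\bullet B^+$. Put $\Lambda^\bullet=\Om^\bullet/B^+\Om^\bullet$.
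\begin{enumerate}
\item The calculus is factorizable: the wedge product maps $\Om^{(p,0)}\otimes_B\Om^{(0,r)}$ and $\Om^{(0,r)}\otimes_B\Om^{(p,0)}$ isomorphically onto $\Om^{(p,r)}$.
\item The $\cO_q(L_S)$-comodule $\Lambda^{(1,0)}$ is simple, and has a weight basis indexed by $\Xi$ whose ordered square-free monomials form a basis of $\Lambda^{(\bullet,0)}$.
\end{enumerate}
\end{prop}

Thus $\Lambda^{(p,r)}$ has the classical character. In particular, $\Lambda^{(n-1,0)}$ is simple.

By Takeuchi's equivalence (\cite{Tak,OB1}), the map $\omega\mapsto\omega_{(-1)}\otimes(\omega_{(0)}+B^+\Om^\bullet)$ identifies $\Om^\bullet$ with the $*$-subalgebra $A\,\square_{\cO_q(L_S)}\Lambda^\bullet$ of the tensor product algebra $A\otimes\Lambda^\bullet$. We denote its closure in $C(G_q)\otimes\Lambda^\bullet$ by $\Omb^\bullet$, and we call the elements of $\Om^\bullet$ \emph{polynomial} forms. We label the complex structure so that the coefficients of $(1,0)$-forms have right weights in $-\Xi$. Those of $(0,1)$-forms then have right weights in $\Xi$. It follows that there are no nonzero coinvariant forms of odd degree. The map $\vartheta\otimes\mathrm{id}$, again written $\vartheta$, is an automorphism of $\Om^\bullet$ which commutes with $\del$ and $\db$, and $\vartheta(\omega^*)=\vartheta^{-1}(\omega)^*$.

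Choose a basis $e_1,\dots,e_n$ of $\Lambda^{(1,0)}$ such that $\sum e_j\otimes e_j^*$ is coinvariant. The \emph{Fubini--Study form}
\[
\kappa=1\otimes i\sum_j e_j\wedge e_j^*
\]
is self-adjoint and spans the coinvariant $(1,1)$-forms. It is closed, because $d\kappa$ is coinvariant of degree three. It commutes with $B$, hence with $dB$, and so it is central.

\subsection{The open Schubert cell}

Let $v_1,\dots,v_N$ be an orthonormal weight basis of $V_\varpi$, with $v_1$ of highest and $v_N$ of lowest weight. Put
\[
z_j=C_{v_j,v_1},\qquad x=z_Nz_N^*.
\]
Then $\sum z_j^*z_j=1$, $z_jz_k^*\in B$ and $0\le x\le1$. At $q=1$, the zero set of $x$ is the Schubert divisor.

If $a\in A$ has left weight $\nu$ and right weight $\nu'$, then $z_Na=q^{\pm((\varpi,\nu')-(w_0\varpi,\nu))}az_N$, with a sign depending only on conventions (\cite[9.1.5]{Jos}). In particular $z_N$ commutes with $z_N^*$. Since $(\varpi,\beta)=(\alpha_s,\alpha_s)/2$ for all $\beta\in\Xi$, there are a positive number $Q\neq1$ and a homomorphism $\nu\mapsto\lambda_\nu$ from the weight lattice to $\mathbb{R}_{>0}$ such that
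\begin{equation}\label{eq:comm}
x\,\omega=\lambda_\nu Q^{p-r}\,\omega\,x\qquad\text{for $\omega\in\Om^{(p,r)}$ of left weight $\nu$}.
\end{equation}

\begin{prop}\label{prop:cell}
The closed ideal of $\cB$ generated by $x$ is isomorphic to the algebra $\bK(H)$ of compact operators on a Hilbert space $H$. On $H$ the operator $x$ is injective, and $h$ is given by an injective density operator.
\end{prop}
\begin{proof}
The irreducible representations of $\cB$ are the Soibelman representations $\pi_w$, $w\in W^S$. We have $\pi_w(z_N)=0$ unless $w\varpi=w_0\varpi$, in which case $\pi_w(z_N)$ is compact and injective (\cite{SD}, \cite[Theorem~2.2, Lemma~2.3]{NT1}). So the ideal has a single irreducible representation, by compact operators. By \cite{RY}, $h$ is an integral of normal states in the representations $\pi_{w_0,t}$ of $C(G_q)$, in each of which $x$ is injective. Hence the restriction of $h$ to the ideal has norm one. Its density is injective because $h$ is faithful.
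\end{proof}

A state of $\cB$ is called \emph{normal} if it is given by a density operator on $H$, and \emph{faithful} if moreover this operator is injective. These are the faithful normal states of $L^\infty(G_q/L_S)=B(H)$.

Let $\cC$ be the space of continuous real functions on $[0,\infty)$ which vanish near $0$. We will use the cut-off functions $u_m(t)=(1+m^{-1}\log t)_+^2$, which lie in $\cC$ and increase to $1$ on $(0,1]$.

\section{K\"ahler metrics and their volume forms}\label{sec:metrics}

Classically, a $(1,1)$-current is a functional on the $(n-1,n-1)$-forms. In this section we observe that these forms make up a C$^*$-algebra, so that positive currents of mass one are its states.

\subsection{Positive forms and integration}

\begin{lem}\label{lem:Ek}
Let $0\le k\le n$.
\begin{enumerate}
\item There is an inner product on $\Lambda^{(k,0)}$ for which $i^{k^2}v\wedge w^*\mapsto\ket vw$ is a linear isomorphism $\Lambda^{(k,k)}\to\End(\Lambda^{(k,0)})$ sending $\kappa^k$ to the identity. It identifies $\Omb^{(k,k)}$ with the C$^*$-algebra $\cE_k$ of compact operators on the Hilbert $\cB$-module $\Omb^{(k,0)}$. The unit of $\cE_k$ is $\kappa^k$.
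\item If $\beta\in\cE_k$ is positive and $\alpha\in\Omb^{(p,0)}$ with $k+p\le n$, then $i^{p^2}\alpha\wedge\beta\wedge\alpha^*$ is positive in $\cE_{k+p}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\kappa$ is central, each factor of $\kappa^k$ can be inserted in the middle of the preceding ones. This gives
\[
\kappa^k=i^k\sum e_{j_1}\wedge\dots\wedge e_{j_k}\wedge e_{j_k}^*\wedge\dots\wedge e_{j_1}^*=i^{k^2}\sum_Je_J\wedge e_J^*,
\]
where $e_J=e_{j_1}\wedge\dots\wedge e_{j_k}$. The $e_J$ span $\Lambda^{(k,0)}$, so $\sum e_J\otimes e_J^*=\sum w_l\otimes w_l^*$ for some basis $(w_l)$, which we declare orthonormal. Factorizability gives the isomorphism.

As $\sum w_l\otimes w_l^*$ is coinvariant, the transposed matrix of the coaction in this basis is unitary. Hence $\langle\alpha|\alpha'\rangle=\sum a_l^*a_l'$ lies in $B$ for $\alpha=\sum a_l\otimes w_l$ and $\alpha'=\sum a'_l\otimes w_l$ in $\Om^{(k,0)}$. By factorizability, $\Om^{(k,k)}$ is spanned by the elements $i^{k^2}\alpha\wedge\alpha'^*=\ket\alpha{\alpha'}$. This proves (1).

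Positive elements of $\cE_k$ are limits of sums of elements $\ket\gamma\gamma$. So (2) follows from the identity $i^{p^2}\alpha\wedge\ket\gamma\gamma\wedge\alpha^*=\ket{\alpha\wedge\gamma}{\alpha\wedge\gamma}$.
\end{proof}

In particular $\Om^{2n}=B\kappa^n$, and we put $\int b\kappa^n=h(b)$. Since there are no coinvariant forms of degree $2n-1$, we have Stokes' formula $\int d\eta=0$. Moreover $\int\circ\,\vartheta=\int$, and
\begin{equation}\label{eq:cyc}
\int\eta\wedge\zeta=(-1)^{|\eta||\zeta|}\int\vartheta^2(\zeta)\wedge\eta .
\end{equation}
Indeed, \eqref{eq:cyc} holds for $\zeta\in B$, hence for $\zeta\in dB$ by Stokes' formula, and hence for products of these.

We write $\cE=\cE_{n-1}$ and denote its product by $\bullet$. Define $E:\cE\to\cB$ by
\[
\kappa\wedge\beta=E(\beta)\kappa^n .
\]
Then $E=\mathrm{id}\otimes\tau$ for a functional $\tau$ on $\End(\Lambda^{(n-1,0)})$ with $\tau(1)=1$ and
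\[
\tau(\ket vv)\,\kappa^n=\sum_j\ket{v\wedge e_j}{v\wedge e_j}.
\]
So $\tau$ is a state. The vectors $v$ with $\tau(\ket vv)=0$ form a proper subcomodule of a simple comodule. Hence $\tau$ is faithful, and $E$ is a faithful conditional expectation.

\subsection{Currents and K\"ahler metrics}

The algebra $\cE$ acts on the Hilbert space $\cH=\Omb^{(n-1,0)}\otimes_\cB H$. By Morita equivalence, the ideal $\bK(H)\subset\cB$ corresponds to an ideal of $\cE$, which we identify with $\bK(\cH)$. By \eqref{eq:comm}, $x$ lies in this ideal and $u_m(x)\to1$ strongly on $\cH$. So $x$ is compact and injective on $\cH$.

A positive functional $T$ on $\cE$ has a \emph{normal part}
\[
T^\circ(\beta)=\lim_{m}T(u_m(x)\beta).
\]
This is the functional given by the trace class operator on $\cH$ which represents $T$ on $\bK(\cH)$. We call $T$ normal if $T=T^\circ$, and we identify normal functionals with trace class operators.

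\begin{defn}
A bounded functional $T$ on $\cE$ is called a \emph{current}. It is \emph{closed} if it vanishes on $\del\Om^{(n-2,n-1)}+\db\Om^{(n-1,n-2)}$, and its \emph{mass} is $T(\kappa^{n-1})$. We denote by $\cP$ the set of closed positive currents of mass one, and by $\cP^\circ$ the subset of normal ones. A \emph{K\"ahler metric} is an element of $\cP^\circ$ which is injective as an operator on $\cH$.
\end{defn}

Normality corresponds to having integrable coefficients, and injectivity to being positive definite almost everywhere. Since $G/L_S$ has second Betti number one, fixing the mass corresponds to fixing the K\"ahler class.

For $\omega\in\Om^{(1,1)}$ we define a current by
\[
[\omega](\beta)=\int\vartheta(\omega)\wedge\beta=\int\omega\wedge\vartheta^{-1}(\beta),\qquad\beta\in\Om^{(n-1,n-1)}.
\]
By Stokes' formula, $[\omega]$ is closed if $\omega$ is, and $[i\del\db\psi]$ has mass zero for $\psi\in B$. The current
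\[
D=[\kappa]=h\circ E
\]
is a K\"ahler metric, by Proposition~\ref{prop:cell} and the faithfulness of $E$.

\begin{lem}\label{lem:F}
The space $\Omb^{(1,1)}$ carries the structure of a C$^*$-algebra $\cF$ with unit $\kappa$, whose positive cone is generated by the forms $-i\gamma^*\wedge\gamma$, $\gamma\in\Omb^{(1,0)}$. The map $\omega\mapsto[\omega]$ extends to a positive map from $\cF$ to the trace class operators on $\cH$.
\end{lem}
\begin{proof}
Let $\gamma\in\Om^{(1,0)}$ and $\alpha\in\Om^{(n-1,0)}$, and put $\gamma_1=\vartheta(\gamma)$. Then $\vartheta(\gamma^*)=\vartheta^2(\gamma_1^*)$. So \eqref{eq:cyc} and Lemma~\ref{lem:Ek} give
\begin{equation}\label{eq:pos}
[-i\gamma^*\wedge\gamma](\ket\alpha\alpha)=\int i\gamma_1\wedge\ket\alpha\alpha\wedge\gamma_1^*\ge0 .
\end{equation}
Now repeat the proof of Lemma~\ref{lem:Ek}(1) with the other factorization of $\Om^{(1,1)}$, taking $-iv^*\wedge w$ to $\ket{v^*}{w^*}$. We get a C$^*$-algebra $\cF$ with the stated cone, whose unit is coinvariant and so equals $c\kappa$. By \eqref{eq:pos} we have $c>0$, and we rescale the inner product so that $c=1$.

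For a fixed polynomial $\beta$, the number $[\omega](\beta)$ is norm continuous in $\omega$. Hence \eqref{eq:pos} gives $\pm[\omega]\le\|\omega\|D$ for self-adjoint polynomial $\omega$, and the map extends to a positive map on $\cF$.
\end{proof}

Thus $[\omega]$ is a K\"ahler metric whenever $\omega=\kappa+i\del\db\varphi$ is positive and invertible in $\cF$.

\subsection{Volume forms}

Our definition is based on the following classical observation.

\begin{prop}\label{prop:classical}
Let $\omega$ be a K\"ahler form on a compact connected complex manifold of dimension $n$, and put $\tr_\omega\omega'=\omega'\wedge\omega^{n-1}/\omega^n$. For a probability measure $\mu$, the following are equivalent.
\begin{enumerate}
\item $\mu=\omega^n/\int\omega^n$.
\item $\int\tr_\omega(\omega')\,d\mu\le1$ for every K\"ahler form $\omega'$ in the class of $\omega$.
\item $\int\tr_\omega(i\del\db\psi)\,d\mu=0$ for every smooth function $\psi$.
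\end{enumerate}
\end{prop}
\begin{proof}
Stokes' formula shows that (1) implies (2). Taking $\omega'=\omega\pm\varepsilon i\del\db\psi$ in (2) gives (3). Finally, the range of the Laplacian consists of all smooth functions with mean zero for $\omega^n$, so (3) implies (1).
\end{proof}

Let $\mu$ be a faithful normal state of $\cB$. Then $\mu\circ E$ is given by an injective density operator on $\cH$, which we always denote by $\rho$. For $T,U\in\cP^\circ$ and $\varepsilon\ge0$ we put
\begin{equation}\label{eq:I}
I^\varepsilon_\mu(T,U)=\int_\varepsilon^\infty\Tr\big(\rho\,(T+t)^{-1}U(T+t)^{-1}\big)\,dt\in[0,\infty],\qquad I_\mu=I^0_\mu .
\end{equation}
The integral $\int_0^\infty(T+t)^{-1}U(T+t)^{-1}dt$ is the derivative of the logarithm at $T$ in the direction $U$. When $T$, $U$ and $\rho$ are classical fields of matrices, \eqref{eq:I} with $\varepsilon=0$ reduces to $\int\tr_T(U)\,d\mu$. Note that $I_\mu^\varepsilon(T,T)\le1$, and that $I_\mu(T,T)=1$ if $T$ is injective.

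\begin{defn}\label{def:volume}
A faithful normal state $\mu$ is a \emph{volume form} of a K\"ahler metric $T$ if $I_\mu(T,U)\le1$ for all $U\in\cP^\circ$.
\end{defn}

Formally, this says that $T$ maximizes $\Tr(\rho\log T)$, that is, minimizes the quantum relative entropy of $\rho$ with respect to $T$. This functional may be infinite for general $\mu$, while the definition always makes sense.

\begin{eg}
If $\rho=T$, then $I_\mu(T,U)=\Tr U=1$. So the Haar state is a volume form of the Fubini--Study metric $D$. For the Podle\'s sphere we have $\cE=\cB$, and $\mu$ is a volume form of $T=\mu$, as one expects in dimension one.
\end{eg}

\section{Positive currents near the Schubert divisor}\label{sec:currents}

In this section we show that the Schubert divisor behaves like a pluripolar set. The reason is that $\log x$ satisfies a $q$-difference version of the Poincar\'e--Lelong equation.

\subsection{Differentiating functions of $x$}

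\begin{lem}\label{lem:PL}
There are constants $c,c'$ such that
\[
x\,\del\db x=Q\,\del x\wedge\db x+c\,x^2\kappa,\qquad x\,\db\del x=Q^{-1}\db x\wedge\del x+c'x^2\kappa .
\]
\end{lem}
\begin{proof}
The matrix $P=(z_jz_k^*)$ is a projection over $B$. The elements $\sum_k(\db P_{jk})z_k$ of $A\otimes\Lambda^{(0,1)}$ transform under the left coaction as the $z_j$ do. So their coefficients are matrix coefficients of $V_\varpi$. These have right weights in $\varpi+\Xi$, which contains no weight of $V_\varpi$, and so they vanish. Hence $(\db P)P=0$, and taking adjoints, $P\del P=0$. It follows that $\del P=(\del P)P$ and $\db P=P\db P$. Applying $\del$ to the last identity and $\db$ to $P\del P=0$, we obtain
\[
\del\db P=\del P\wedge\db P+P\del\db P=\del P\wedge\db P+\db P\wedge\del P .
\]
Put $\eta_j=\sum_k(\del P_{jk})z_k$. Then $\del P_{jk}=\eta_jz_k^*$ and $\db P_{jk}=z_j\eta_k^*$. The element $\Upsilon=\sum_l\eta_l^*\wedge\eta_l$ is left coinvariant, so it lies in $1\otimes\Lambda^{(1,1)}$. Therefore the $(N,N)$ entry of $\db P\wedge\del P$ is $x\Upsilon$. Applying $h\otimes\mathrm{id}$ to this form shows that $\Upsilon$ lies in $\Om^{(1,1)}$, and so $\Upsilon=c\kappa$. Thus
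\[
\del\db x=\eta_N\wedge\eta_N^*+c\,x\kappa,\qquad\del x\wedge\db x=\eta_Nx\wedge\eta_N^*.
\]
The element $\eta_N$ has left weight $w_0\varpi$ and right weights in $\varpi-\Xi$, so $x\eta_N=Q\eta_Nx$. This gives the first identity.

Applying $\db$ to $x\,\del x=Q\,(\del x)x$ gives $\db x\wedge\del x+Q\,\del x\wedge\db x=(Q-1)x\,\db\del x$. Together with the first identity, this gives the second.
\end{proof}

For a function $F$ on $[0,\infty)$ put $\delta F(t)=(F(Qt)-F(t))/(Q-1)$, and for $y\in\cC$ put
\[
\theta(y)=(\del x)\,x^{-1}y(x)\in\Omb^{(1,0)} .
\]
Let $[k]=1+Q+\dots+Q^{k-1}$. By \eqref{eq:comm} and Lemma~\ref{lem:PL}, for $k\ge2$ we have
\[
\del(x^k)=[k](\del x)x^{k-1},\qquad\del\db(x^k)=[k]^2(\del x)x^{k-2}\wedge\db x+c[k]x^k\kappa .
\]
Given $F\in\cC$, choose real polynomials $F_j$ such that $t^{-2}F_j\to t^{-2}F$ locally uniformly. Then $F_j(x)$ and its derivatives converge in norm, and we obtain
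\begin{equation}\label{eq:calc}
\begin{gathered}
\del F(x)=\theta(\delta F),\qquad\db F(x)=\theta(\delta F)^*,\\
\del\db F(x)=(\del x)\,x^{-2}\delta^2F(x)\wedge\db x+c\,\delta F(x)\kappa .
\end{gathered}
\end{equation}
By the same approximation, the Leibniz rule and the closedness of a current remain valid for products of $F(x)$ with polynomial forms.

\subsection{A Chern--Levine--Nirenberg inequality}

Let $\Gamma$ be a bounded functional on $\Omb^{(1,1)}$ such that
\begin{equation}\label{eq:Gamma}
\Gamma(i\alpha\wedge\alpha^*)\ge0\quad(\alpha\in\Omb^{(1,0)}),\qquad\Gamma(\del\db F(x))=0\quad(F\in\cC).
\end{equation}
We use the seminorm $|\alpha|=\Gamma(i\alpha\wedge\alpha^*)^{1/2}$. It satisfies $|\alpha b|\le\|b\|\,|\alpha|$ for $b\in\cB$, and $|\Gamma(\alpha\wedge\alpha'^*)|\le|\alpha|\,|\alpha'|$.

\begin{lem}\label{lem:CLN}
There is a constant $C$ such that $|\theta(y)|^2\le Cm\,\|y(x)\|^2$ whenever $m$ is large and $y\in\cC$ is supported in $[e^{-m},\infty)$. Consequently, if $\lambda>0$ is fixed and $v_m(t)=u_m(\lambda t)$, then
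\begin{equation}\label{eq:small}
|\del v_m(x)|\to0,\qquad\big|\theta\big(\sqrt{\delta^2v_m}\big)\big|\to0 .
\end{equation}
\end{lem}
\begin{proof}
Take $F(t)=(2m+\log t)_+^2$. As $F$ is convex in $\log t$, we have $\delta^2F\ge0$. For $m\ge2|\log Q|$, the function $\delta^2F$ equals $c_0=2(\log Q)^2/(Q-1)^2$ on $[e^{-m},\infty)$. Also $\delta F=O(m)$ on $[0,1]$. So \eqref{eq:calc} and \eqref{eq:Gamma} give
\[
\big|\theta\big(\sqrt{\delta^2F}\big)\big|^2=-\Gamma\big(ic\,\delta F(x)\kappa\big)=O(m).
\]
Since $\theta(y)=c_0^{-1/2}\theta(\sqrt{\delta^2F})\,y(x)$, the inequality follows. For large $m$, the functions $\delta v_m$ and $\sqrt{\delta^2v_m}$ are supported in $[e^{-2m},\infty)$ and are $O(1/m)$ on $[0,1]$. This gives \eqref{eq:small}.
\end{proof}

\subsection{Two extension theorems}

The first result is the analogue of the Skoda--El Mir theorem.

\begin{thm}\label{thm:SEM}
The normal part of a closed positive current is closed.
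\end{thm}
\begin{proof}
There is nothing to prove if $n=1$. Let $n\ge2$, and let $T$ be closed and positive. The functional $\Gamma(\omega)=T(\omega\wedge\kappa^{n-2})$ satisfies \eqref{eq:Gamma}, by Lemma~\ref{lem:Ek}(2) and because $\kappa$ is central and closed.

By factorizability, $\Om^{(n-2,n-1)}$ is spanned by forms $\zeta=\gamma\wedge\alpha^*$ with $\gamma\in\Om^{(n-2,0)}$ and $\alpha\in\Om^{(n-1,0)}$. Write $u=u_m(x)$. Since $T$ is closed,
\[
T(u\,\del\zeta)=-T(\del u\wedge\gamma\wedge\alpha^*).
\]
From $\ket\gamma\gamma\le\|\gamma\|^2\kappa^{n-2}$ and Lemma~\ref{lem:Ek}(2) we get
\[
T\big(\ket{\del u\wedge\gamma}{\del u\wedge\gamma}\big)\le\|\gamma\|^2\,|\del u|^2 .
\]
So the Cauchy--Schwarz inequality gives $|T(u\,\del\zeta)|\le\|\gamma\|\,|\del u|\,T(\ket\alpha\alpha)^{1/2}$. This tends to zero by \eqref{eq:small}. Thus $T^\circ(\del\zeta)=0$. Taking adjoints gives the same for $\db$.
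\end{proof}

Consequently, for $T\in\cP$ we have
\begin{equation}\label{eq:sharp}
T^\sharp:=T^\circ+(1-\Tr T^\circ)\,D\in\cP^\circ .
\end{equation}
The second result will be used only for Theorem~\ref{thm:div}.

\begin{prop}\label{prop:remove}
Let $\Gamma$ satisfy \eqref{eq:Gamma}. Suppose that $\Gamma(\del\db(bF(x)))=0$ for all $b\in B$ and $F\in\cC$, and that $\Gamma(u_m(\lambda x)\omega)\to\Gamma(\omega)$ for all $\lambda>0$ and $\omega\in\Om^{(1,1)}$. Then $\Gamma(\del\db b)=0$ for all $b\in B$.
\end{prop}
\begin{proof}
We may assume that $b$ is a weight vector, say $bx=\lambda xb$. Put $u=u_m(x)$ and $v=u_m(\lambda Qx)$. By \eqref{eq:comm} we have $(\db b)u=v\,\db b$. Hence $\db(bu)=v\,\db b+b\,\db u$, and
\[
0=\Gamma(v\,\del\db b)+\Gamma(\del v\wedge\db b)+\Gamma(\del b\wedge\db u)+\Gamma(b\,\del\db u).
\]
The first term tends to $\Gamma(\del\db b)$. The second and third tend to zero by \eqref{eq:small}. For the last, put $y=\sqrt{\delta^2u_m}$. Then
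\[
b\,\del\db u=b\,\theta(y)\wedge\theta(y)^*+c\,b\,\delta u_m(x)\kappa,
\]
and the second summand is $O(1/m)$ in norm. Applying $\del$ to $bx=\lambda xb$ and using \eqref{eq:comm} gives $b\,\del x=\lambda(\del x)b+(Q-1)(\del b)x$. Therefore
\[
b\,\theta(y)=\theta(y(\lambda\,\cdot))\,b+(Q-1)(\del b)\,y(x).
\]
By \eqref{eq:small}, both $|b\,\theta(y)|$ and $|\theta(y)|$ tend to zero. So the last term tends to zero as well.
\end{proof}

\begin{rem}\label{rem:opp}
The proofs of Lemma~\ref{lem:CLN} and Proposition~\ref{prop:remove} use only \eqref{eq:comm} and the first identity of Lemma~\ref{lem:PL}. By the second identity, both results also hold for the opposite complex structure, with $Q^{-1}$ in place of $Q$.
\end{rem}

\section{The Calabi--Yau theorem for the Heckenberger--Kolb calculi}\label{sec:CY}

\subsection{Some preparatory results}

Let $T,T'\in\cP^\circ$ and $t>0$. Put $R=(T+t)^{-1}$, $R'=(T'+t)^{-1}$ and $Y=T'-T$. The resolvent identity gives
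\[
R'=R-RYR+RYR'YR,\qquad R=R'+R'YR'+R'YRYR'.
\]
Adding these, we obtain
\begin{equation}\label{eq:mono}
RYR-R'YR'=RYR'YR+R'YRYR'\ge0 .
\end{equation}

\begin{lem}\label{lem:stab}
Let $T$ and $T'$ be K\"ahler metrics, and let $\mu$ be a volume form of $T$.
\begin{enumerate}
\item If $I_\mu(T',T)\le1$, then $T'=T$.
\item If $T'\le M\rho$, then $\|T'-T\|_1^2\le2M\,(I_\mu(T',T)-1)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $I_\mu(T',T)<\infty$. We pair \eqref{eq:mono} with $\rho$ and integrate over $t$. Since $I_\mu(T,T)=I_\mu(T',T')=1$ and $I_\mu(T,T')\le1$, we get
\begin{equation}\label{eq:gap}
\int_0^\infty\Tr(\rho\,R'YRYR')\,dt\le I_\mu(T',T)-1 .
\end{equation}
In case (1), it follows that $YR'\rho^{1/2}=0$ for some $t$. As $R'\rho^{1/2}$ has dense range, $Y=0$.

In case (2), put $K=\int_0^\infty\|R^{1/2}YR'T'^{1/2}\|_2^2\,dt$. By \eqref{eq:gap}, $K\le M(I_\mu(T',T)-1)$. It remains to prove the Pinsker type inequality $\|Y\|_1^2\le2K$. We have
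\[
\int_0^\infty T'^2R'^3\,dt=\tfrac12,\qquad\int_0^\infty T'^3R'^4\,dt=\tfrac13,\qquad\int_0^\infty t\,T'^3R'^4\,dt=\tfrac16T' .
\]
So for a self-adjoint contraction $X$, the Cauchy--Schwarz inequality gives
\begin{align*}
|\Tr(XY)|&=2\,\Big|\int_0^\infty\Tr\big(T'^{3/2}R'^2X\cdot YR'T'^{1/2}\big)\,dt\Big|\\
&\le2K^{1/2}\Big(\int_0^\infty\Tr\big(T'^3R'^4X(T+t)X\big)\,dt\Big)^{1/2}\le2K^{1/2}\big(\tfrac13+\tfrac16\big)^{1/2}.\qedhere
\end{align*}
\end{proof}

Next we solve a regularized problem.

\begin{lem}\label{lem:reg}
Let $\mu$ be a faithful normal state and $\varepsilon>0$. There is $T\in\cP^\circ$ such that $I^\varepsilon_\mu(T,U)\le I^\varepsilon_\mu(T,T)$ for all $U\in\cP^\circ$.
\end{lem}
\begin{proof}
The set $\cP$ is convex, weak$^*$ compact and metrizable. On it we consider
\[
\Phi(T)=\Tr\big(\rho\log(1+T^\circ/\varepsilon)\big)=\int_\varepsilon^\infty\Tr\big(\rho\,(t^{-1}-(T^\circ+t)^{-1})\big)\,dt .
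\]
The integrand lies between $0$ and $t^{-2}$. It is upper semicontinuous in $T$, because
\[
\langle\xi,(T^\circ+t)^{-1}\xi\rangle=\sup_{\zeta\in\cH}\big(2\,\mathrm{Re}\langle\zeta,\xi\rangle-T(\ket\zeta\zeta)-t\|\zeta\|^2\big).
\]
By Fatou's lemma $\Phi$ is upper semicontinuous, so it attains its maximum at some $T$. Since $T^\sharp\ge T^\circ$, we have $\Phi(T^\sharp)\ge\Phi(T)$. By \eqref{eq:sharp}, we may therefore take $T\in\cP^\circ$. For $U\in\cP^\circ$, the derivative of $\Phi((1-r)T+rU)$ at $r=0$ is $I^\varepsilon_\mu(T,U)-I^\varepsilon_\mu(T,T)$, and it cannot be positive.
\end{proof}

The following proposition says that solutions neither degenerate nor lose mass to the divisor.

\begin{prop}\label{prop:compact}
Let $\mu_k$ and $\mu$ be faithful normal states with $\|\mu_k-\mu\|\to0$, and let $0\le\varepsilon_k\to0$. Suppose that $T_k\in\cP^\circ$ satisfies
\begin{equation}\label{eq:approx}
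I^{\varepsilon_k}_{\mu_k}(T_k,U)\le I^{\varepsilon_k}_{\mu_k}(T_k,T_k)\qquad\text{for all }U\in\cP^\circ .
\end{equation}
Then a subsequence of $(T_k)$ converges in norm to a K\"ahler metric with volume form $\mu$.
\end{prop}
\begin{proof}
Passing to a subsequence, we assume that $T_k\to T\in\cP$ in the weak$^*$ topology. Let $\rho_k$ be the density of $\mu_k\circ E$, and put $R_{k,t}=(T_k+t)^{-1}$. Then $\|\rho_k-\rho\|_1\to0$, and hence $\|\rho_k^{1/2}-\rho^{1/2}\|_2\to0$.

\emph{Step 1.} We claim that
\[
a(\eta):=\limsup_k\Tr(\rho_k\,\eta R_{k,\eta})\longrightarrow0\qquad\text{as }\eta\to0 .
\]
Let $\varepsilon_k<\eta$. Taking $U=D$ in \eqref{eq:approx} gives $\int_\eta^{2\eta}\|D^{1/2}R_{k,t}\rho_k^{1/2}\|_2^2\,dt\le1$. So there is $t\in[\eta,2\eta]$ with $\|D^{1/2}tR_{k,t}\rho_k^{1/2}\|_2\le2\sqrt\eta$. We have $\eta R_{k,\eta}\le tR_{k,t}\le1$. Hence, for any Hilbert--Schmidt operator $X$,
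\[
\Tr(\rho_k\,\eta R_{k,\eta})\le\big\langle\rho_k^{1/2},\,tR_{k,t}\rho_k^{1/2}\big\rangle\le\|\rho_k^{1/2}-D^{1/2}X\|_2+2\sqrt\eta\,\|X\|_2 .
\]
As $D$ is injective, we can choose $X$ so that $\|\rho^{1/2}-D^{1/2}X\|_2$ is as small as we like. This proves the claim.

\emph{Step 2.} We show that $T$ is normal. Put $m=1-\Tr T^\circ$ and $U=T^\sharp=T^\circ+mD$, which lies in $\cP^\circ$ by \eqref{eq:sharp}. Let $\varepsilon_k<\eta\le1$. By \eqref{eq:approx},
\[
0\ge\int_{\varepsilon_k}^\infty\Tr\big(\rho_kR_{k,t}(U-T_k)R_{k,t}\big)\,dt .
\]
The part of this integral with $t\le\eta$ is at least
\[
-\int_{\varepsilon_k}^\eta\Tr(\rho_kT_kR_{k,t}^2)\,dt\ge-\Tr(\rho_k\,\eta R_{k,\eta}).
\]
By \eqref{eq:mono}, the part with $t\ge\eta$ is at least $\Tr(Z_k(U-T_k))$, where
\[
Z_k=\int_\eta^\infty(U+t)^{-1}\rho_k(U+t)^{-1}\,dt .
\]
The $Z_k$ converge in norm to a compact operator $Z$, and $\Tr(ZT_k)\to T(Z)=\Tr(ZT^\circ)$. Letting $k\to\infty$, we find
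\[
a(\eta)\ge m\Tr(ZD)=m\,I^\eta_\mu(U,D)\ge m\,I^1_\mu(U,D).
\]
Since $I^1_\mu(U,D)>0$, Step 1 gives $m=0$.

\emph{Step 3.} The density operators $T_k$ converge weakly to the density operator $T$, so they converge in trace norm. Hence $\Tr(\rho\,\eta(T+\eta)^{-1})=a(\eta)$. This tends to zero with $\eta$ and $\rho$ is injective, so $T$ is injective. Finally, for $U\in\cP^\circ$ and $\eta>0$,
\[
I^\eta_\mu(T,U)=\lim_kI^\eta_{\mu_k}(T_k,U)\le1 .
\]
Letting $\eta\to0$ shows that $\mu$ is a volume form of $T$.
\end{proof}

\subsection{Existence and uniqueness}

We can now prove the main theorem.

\begin{thm}\label{thm:CY}
Let $\cO_q(G/L_S)$ be an irreducible quantum flag manifold with its Heckenberger--Kolb calculus, where $0<q<1$. Every faithful normal state $\mu$ is a volume form of exactly one K\"ahler metric $T_\mu$. The map $\mu\mapsto T_\mu$ is continuous for the norm topologies.
\end{thm}
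\begin{proof}
For existence, take the currents given by Lemma~\ref{lem:reg} for $\varepsilon_k=1/k$, and apply Proposition~\ref{prop:compact} with $\mu_k=\mu$. Uniqueness follows from Lemma~\ref{lem:stab}(1).

If $\mu_k\to\mu$, then Proposition~\ref{prop:compact} with $\varepsilon_k=0$ and uniqueness show that every subsequence of $(T_{\mu_k})$ has a further subsequence converging to $T_\mu$.
\end{proof}

\subsection{The differential equation}

Let $T=T_\mu$. Since $I_\mu(T,D)\le1$, Lemma~\ref{lem:F} shows that
\[
\Gamma(\omega)=I_\mu(T,[\omega])
\]
extends from positive $\omega$ to a positive functional on $\cF$. The number $\Gamma(i\del\db\psi)$ is the integral against $\mu$ of the Laplacian of $\psi$ for the metric $T$. We now prove the analogue of Proposition~\ref{prop:classical}(3) for invariant states.

Let $\gamma_t$ be the automorphism of $\Om^\bullet$ which multiplies forms of left weight $\nu$ by $\lambda_\nu^{it}$. This is the action of a circle in the maximal torus. It commutes with $\del$, $\db$ and $E$. By \eqref{eq:comm}, it is implemented on $\cE$ by conjugation with $x^{it}$.

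\begin{thm}\label{thm:div}
Suppose that $\mu$ is invariant under $(\gamma_t)$. Then
\[
\int_0^\infty\Tr\big(\rho\,(T_\mu+t)^{-1}\,[i\del\db\psi]\,(T_\mu+t)^{-1}\big)\,dt=0\qquad\text{for all }\psi\in B .
\]
\end{thm}
\begin{proof}
The operator $\rho$ commutes with $x^{it}$, and conjugation by $x^{it}$ preserves $\cP^\circ$. By uniqueness, $T=T_\mu$ commutes with $x$. The same holds for $D=T_h$. The spectral projections $p_\varepsilon=1_{[\varepsilon,1]}(x)$ lie in $\cB$ and have finite rank on $\cH$. As $T$ is injective, $p_\varepsilon\le C_\varepsilon T$ for some constant $C_\varepsilon$.

Let $b\in B$ and $F\in\cC$, and let $\omega$ be the real or the imaginary part of $i\del\db(bF(x))$. Then $[\omega]$ is closed and has mass zero. By \eqref{eq:comm} and \eqref{eq:calc}, we have $\omega=p_\varepsilon\omega p_\varepsilon$ for small $\varepsilon$. So Lemma~\ref{lem:F} gives
\[
\pm[\omega]\le\|\omega\|\,[p_\varepsilon\kappa]=\|\omega\|\,Dp_\varepsilon\le\|\omega\|\,C_\varepsilon T .
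\]
Hence $T\pm r[\omega]\in\cP^\circ$ for small $r>0$. Definition~\ref{def:volume} gives $1\pm r\Gamma(\omega)\le1$, so $\Gamma(\omega)=0$. Thus $\Gamma(\del\db(bF(x)))=0$.

Put $y_m=1-u_m(\lambda x)$. Then $\Gamma(y_m^2\kappa)=I_\mu(T,Dy_m^2)\to0$ by dominated convergence. By the Cauchy--Schwarz inequality in $\cF$, we get $\Gamma(y_m\omega')\to0$ for every $\omega'\in\cF$. Finally, $-\Gamma(i\alpha\wedge\alpha^*)\ge0$ for $\alpha\in\Omb^{(0,1)}$. So $-\Gamma$ satisfies the hypotheses of Proposition~\ref{prop:remove} for the opposite complex structure. By Remark~\ref{rem:opp}, $\Gamma(\del\db\psi)=0$ for all $\psi\in B$.
\end{proof}

\section{The classical limit}\label{sec:limit}

In this section $q$ varies in an interval $(q_0,1]$, and at $q=1$ we have the $G$-finite forms on $G/L_S$. The algebraic constructions of Section~\ref{sec:metrics}, and the C$^*$-algebras $\cE$ and $\cF$, make sense at $q=1$ as well. We use the notion of a \emph{continuous family} of polynomial forms from Lemma~\ref{lem:cont}. By that lemma, all our algebraic operations preserve continuous families. Moreover, if $\omega_q$ is a continuous family of self-adjoint $(1,1)$-forms with $\omega_1\ge c\kappa$, then
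\begin{equation}\label{eq:usc}
[\omega_q]\ge(c-o(1))\,D\qquad\text{as }q\to1 .
\end{equation}
This follows by applying Lemma~\ref{lem:cont}(3) to $C\kappa-\omega_q$ for large $C$, and then Lemma~\ref{lem:F}.

Let $f_q$ be a continuous family of self-adjoint functions with $h(f_q)=1$ and $f_1>0$. Put
\[
\mu_q(b)=h(\vartheta(f_q)\,b).
\]
Then $\mu_q\circ E=[f_q\kappa]$. So for $q$ near $1$, \eqref{eq:usc} shows that $\mu_q$ is a faithful normal state. Let $T_q$ be the K\"ahler metric with volume form $\mu_q$.

\begin{thm}\label{thm:limit}
Let $\varphi_q$ be a continuous family of self-adjoint functions, and put $\omega_q=\kappa+i\del\db\varphi_q$. Suppose that $\eta\ge0$ and $M>0$ satisfy
\[
0<\omega_1<Mf_1\kappa,\qquad f_1\kappa^n\le(1+\eta)\,\omega_1^n
\]
at every point of $G/L_S$. Then
\[
\limsup_{q\to1}\|T_q-[\omega_q]\|_1^2\le2M\eta .
\]
\end{thm}
\begin{proof}
Write $T'=[\omega_q]$ and $\rho=[f_q\kappa]$. By \eqref{eq:usc}, for $q$ near $1$ we have $cD\le T'\le M\rho$ with $c>0$ independent of $q$. In particular $T'$ is a K\"ahler metric. By Lemma~\ref{lem:stab}(2), it suffices to show that $I_{\mu_q}(T',T_q)\le1+\eta+o(1)$.

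Consider the self-adjoint element $\Theta=\omega_q^{n-1}$ of $\cE$. Since
\[
\Theta-\kappa^{n-1}=\del\Big(i\db\varphi_q\wedge\sum_{j=0}^{n-2}\omega_q^j\wedge\kappa^{n-2-j}\Big),
\]
we have $T_q(\Theta)=1$.

The operators $T'\Theta$ and $\Theta T'$ represent the functionals $\beta\mapsto T'(\Theta\bullet\beta)$ and $\beta\mapsto T'(\beta\bullet\Theta)$. These vanish outside finitely many isotypic components, independent of $q$. On dual isotypic components, the pairing of $\Om^{(1,1)}$ with $\Om^{(n-1,n-1)}$ is nondegenerate at $q=1$, and hence near $q=1$. So
\[
T'\Theta=[\omega_q'],\qquad\Theta T'=[\omega_q'']
\]
for continuous families $\omega_q'$ and $\omega_q''$.

At $q=1$ we can compute pointwise. Diagonalize $\omega_1$ with respect to $\kappa$, with eigenvalues $l_1,\dots,l_n$. Then $\Theta$ is the diagonal matrix with entries $\prod_{k\ne j}l_k$, and $\omega_1\wedge\beta=\frac1n\sum l_j\beta_{jj}\,\kappa^n$. Hence
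\[
\omega_1'=\omega_1''=(l_1\cdots l_n)\,\kappa=(\omega_1^n/\kappa^n)\,\kappa .
\]
Put $Z=\frac12(T'\Theta+\Theta T')$. By \eqref{eq:usc} and $cD\le T'$, there are numbers $\varepsilon_q\to0$ such that
\[
\pm i(T'\Theta-\Theta T')\le\varepsilon_qT',\qquad\rho\le(1+\eta)Z+\varepsilon_qT' .
\]
Also $\pm Z$ is bounded by a multiple of $T'$, by Lemma~\ref{lem:F}. We now apply the positive map $L=L_{T'}$ of Lemma~\ref{lem:Fourier} to the second inequality. That lemma gives
\[
L(\rho)\le(1+\eta)(\Theta+C_0\varepsilon_q)+\varepsilon_q .
\]
Therefore $I_{\mu_q}(T',T_q)=\Tr(T_qL(\rho))\le1+\eta+o(1)$.
\end{proof}

\begin{cor}\label{cor:Yau}
\begin{enumerate}
\item Let $\omega_q=\kappa+i\del\db\varphi_q$ be as above, with $\omega_1>0$, and define $f_q$ by $f_q\kappa^n=\omega_q^n$. Then $\|T_q-[\omega_q]\|_1\to0$ as $q\to1$.
\item Let $f_q$ be any continuous family of self-adjoint functions with $h(f_q)=1$ and $f_1>0$. Let $\omega_Y$ be Yau's K\"ahler metric in the class of $\kappa$ with $\omega_Y^n=f_1\kappa^n$. Then
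\[
\lim_{q\to1}T_q(\beta_q)=\int\omega_Y\wedge\beta_1
\]
for every continuous family $\beta_q$ of $(n-1,n-1)$-forms.
\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is the case $\eta=0$ of Theorem~\ref{thm:limit}. For (2), we have $\omega_Y=\kappa+i\del\db\varphi_Y$ with $\varphi_Y$ smooth (\cite{Yau}). Approximate $\varphi_Y$ in the $C^2$ norm by a real $G$-finite function $\varphi_1$, and extend $\varphi_1$ to a continuous family. Theorem~\ref{thm:limit} applies with $M$ fixed and $\eta$ as small as we like. Since $\|\beta_q\|$ is bounded and $[\omega_q](\beta_q)\to\int\omega_1\wedge\beta_1$, the result follows.
\end{proof}

\section{Appendix}

\subsection{Continuity in $q$}

We add a subscript $q$ to the objects of Section~\ref{sec:prelim}. By \cite[Section~5]{NT1}, the generators of $U_q(\mathfrak g)$ can be made to act on fixed Hilbert spaces $V_\lambda$, continuously in $q\in(0,1]$. This identifies $A_q$ with $A_1$ as a coalgebra, and the product and the involution of $A_q$ depend continuously on $q$.

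\begin{lem}\label{lem:cont}
For $q$ near $1$, the bigraded spaces $\Lambda_q$ can be identified with $\Lambda_1$ so that the following holds. Call a family $\omega_q\in\Om_q^\bullet\subset A_1\otimes\Lambda_1$, defined for $q$ near $1$, \emph{continuous} if it is a continuous path in a fixed finite-dimensional subspace.
\begin{enumerate}
\item Every element of $\Om_1^\bullet$ extends to a continuous family, and $\kappa$ can be chosen continuously.
\item The operations $\wedge$, $*$, $\del$, $\db$, $\vartheta$, $\bullet$, $E$ and $\int$ preserve continuous families.
\item For a continuous family in $\cE$ or $\cF$, we have $\limsup_{q\to1}\|\omega_q\|\le\|\omega_1\|$.
\end{enumerate}
\end{lem}
\begin{proof}
All characters involved are classical. So each isotypic component of $B_q$ and of $\Om_q^k$ has dimension independent of $q$. The $U_q(\mathfrak l_S)$-invariant vectors of $V_\lambda$ form a kernel of constant dimension, so they vary continuously. This gives (1) in degree zero.

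We have $db=\sum_jb_{(1)}X_j(b_{(2)})\otimes\xi_j$, where $(X_j)$ is a basis of the tangent space and $(\xi_j)$ is the dual basis of $\Lambda^1_q$. The tangent space is the restriction to $B_q$ of $U_q(\mathfrak l_S)E_s+U_q(\mathfrak l_S)F_s$ (\cite{HK1}; see also \cite{CDO}). Choose words in the generators which give a basis at $q=1$. They also give a basis nearby. This identifies $\Lambda^1_q$ with $\Lambda_1^1$ and makes $d$ continuous on $B_q$. Each isotypic component of $\Om^1_q$ then has a continuous basis consisting of sums of forms $a\,db$.

Consider a relation $\sum a_j\,db_j=0$ at $q=1$. Extend the $a_j$ and $b_j$ to continuous families, and expand the resulting one-form in these bases. Its coefficients vanish at $q=1$. Subtracting the expansion, we get a continuous family of relations which extends the given one. Applying $d$ gives a continuous family of quadratic relations in $\Lambda_q$. At $q=1$, relations of this kind span the symmetric tensors. Since $\dim\Lambda^k_q=\binom{2n}k$ for all $q$, it follows that the kernel of $(\Lambda^1_q)^{\otimes k}\to\Lambda^k_q$ varies continuously near $q=1$. We identify $\Lambda^k_q$ with a fixed bigraded complement of the kernel at $q=1$. Then $\wedge$ and $*$ are continuous.

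Each isotypic component of $\Om^k_q$ now has a continuous basis consisting of sums of forms $b_0\,db_1\wedge\dots\wedge db_k$. This gives (1) and the continuity of $d$. The other operations in (2) are defined from these by linear algebra.

For (3), embed $\cE$ or $\cF$ in $C(G_q)\otimes M_n(\mathbb{C})$ by a continuous choice of orthonormal basis. Matrix coefficients of unit vectors have norm at most one. So the limit of the norms along an ultrafilter converging to $q=1$ is a C$^*$-seminorm on $A_1\otimes M_n(\mathbb{C})$. Any such seminorm is bounded by the supremum norm.
\end{proof}

\subsection{The derivative of the logarithm}

Let $T$ be an injective positive trace class operator. For a self-adjoint operator $Y$ with $\pm Y\le CT$ for some $C$, put
\[
L_T(Y)=\int_0^\infty(T+t)^{-1}Y(T+t)^{-1}\,dt .
\]
The integral converges weakly, the map $L_T$ is positive, and $L_T(T)=1$.

\begin{lem}\label{lem:Fourier}
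There is an absolute constant $C_0$ with the following property. Let $\Theta$ be a bounded self-adjoint operator, and put $Z=\frac12(T\Theta+\Theta T)$. If $\pm Z\le CT$ for some $C$ and $\pm i(T\Theta-\Theta T)\le\varepsilon T$, then $\|L_T(Z)-\Theta\|\le C_0\varepsilon$.
\end{lem}
\begin{proof}
We can write $i(T\Theta-\Theta T)=T^{1/2}XT^{1/2}$ with $\|X\|\le\varepsilon$. Take an eigenbasis of $T$ with eigenvalues $t_a$, and put $\ell=\log(t_a/t_b)$. Then
\[
X_{ab}=2i\sinh(\ell/2)\,\Theta_{ab},\qquad L_T(Z)_{ab}=(\ell/2)\coth(\ell/2)\,\Theta_{ab}.
\]
Hence $(L_T(Z)-\Theta)_{ab}=-i\,g(\ell)X_{ab}$, where
\[
g(\ell)=\frac{(\ell/2)\coth(\ell/2)-1}{2\sinh(\ell/2)} .
\]
This is a Schwartz function, so $g(\ell)=\int k(r)e^{ir\ell}\,dr$ with $k$ integrable. Thus
\[
L_T(Z)-\Theta=-i\int k(r)\,T^{ir}XT^{-ir}\,dr,
\]
and we can take $C_0=\|k\|_{L^1}$.
\end{proof}

\end{document}
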